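\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of Bootstrap Validity\\ under Cube Root Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

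\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of \citet*{CJN} on the consistency of the reshaped bootstrap for $M$-estimators with Chernoff-type limits. The proof conditions on the resampling counts instead of the data. The estimator and two bootstrap draws are then driven by the three coordinates of one sum of independent processes, so one growth bound and one central limit theorem cover all three. The separate analysis of the bootstrap, which is half of the original proof, is no longer needed. Neither are two of the original assumptions, a fourth moment bound and a non-degeneracy condition.
\end{abstract}

\section{Introduction}

\citet{KP} identified a broad class of $M$-estimators that converge at rate $\sqrt[3]{n}$ and, like the mode estimator of \citet{Chernoff}, are distributed in the limit as the maximizer of a Gaussian process with quadratic drift. \citet{SO} extended the theory to criteria that change with the sample size $n$. The nonparametric bootstrap fails for such estimators. \citet*{CJN}, henceforth CJN, repaired it by subtracting the sample criterion from its bootstrap analogue and adding an estimated quadratic. Their Theorem 1 gives the limit law of the estimator and shows that the reshaped bootstrap reproduces it.

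CJN's proof, the only one we know of at this level of generality, runs the Kim--Pollard argument twice. Their Lemmas A.1--A.5 establish consistency, convergence of the drift, the rate of convergence, finite-dimensional convergence, and stochastic equicontinuity. Lemmas A.6--A.10 establish the same five properties for the bootstrap. The second pass is the more delicate one, because the bootstrap process is centered at a random point, has a random covariance kernel, and must converge conditionally on the data. Our aim is to prove the whole theorem in one pass.

The starting point is that the reshaped criterion weights the original observations by numbers that sum to zero. Given the weights, its random part is therefore a centered sum of independent processes under the \emph{true} distribution, and the assumptions apply to it as they stand. No property of the empirical distribution has to be verified. We localize every criterion at the true parameter, so the random centering is dealt with only in the limit, where it is an independent shift of a process with stationary increments. Conditioning on the data enters only in the last lines, through a variance computation. The single pass is also shorter than either original one. One bound on the whole parameter space replaces the separate consistency and rate arguments, and the limit is identified without an argmax theorem or a study of the Gaussian process at infinity.

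The individual devices have a history. Viewing the bootstrap as a weighted sum is standard (\citealp{PW}; \citealp[Sections 2.9 and 3.6]{VW}). Joint limits of sample and bootstrap processes were used to explain bootstrap \emph{failure} in cube root problems by \citet{AH}, \citet{Kosorok}, and \citet*{SBW}. Deducing conditional convergence from two draws is an idea of \citet{Hoeffding}, developed for the bootstrap by \citet{BK}. \citet*[Section 4.2]{CCJN} observe that a locally uniform covariance condition yields stationary increments. Our maximal inequality is that of \citet{Pollard} with weights, and our growth bound and truncation argument adapt Lemmas 4.1 and 4.6 of \citet{KP}. Proving uniqueness of a maximizer by linear perturbation follows \citet{Pimentel} and \citet{LP}. In recent related work, \citet{CR} study the reshaped bootstrap with bounded multipliers under multiway dependence. What is new here is the use of these devices to remove the bootstrap half of the proof. Only textbook results are taken as given.

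Section \ref{sec:heur} introduces the estimators and explains the argument informally. Section \ref{sec:main} states the theorem, Section \ref{sec:ex} gives two examples that the new proof covers at no extra cost, and Section \ref{sec:concl} concludes. The complete proof is in Section \ref{sec:proof}.

\section{Heuristics}\label{sec:heur}

Let $\bz_1,\dots,\bz_n$ be independent copies of a random vector $\bz$. An estimator $\hat\bth_n$ of $\bth_0\in\bTh\subseteq\R^d$ approximately maximizes
\[
\hat M_n(\bth)=\frac1n\sum_{i=1}^n m_n(\bz_i,\bth),
\]
whose mean $M_n(\bth)=\E[m_n(\bz,\bth)]$ converges to a function $M_0$ that is maximized at $\bth_0$. Let $\tilde\bH_n$ be an estimator of $\bH_0=-\nabla^2M_0(\bth_0)$, and let $\bz_{1,n}^*,\dots,\bz_{n,n}^*$ be drawn from the sample with replacement. CJN's bootstrap estimator $\tilde\bth_n^*$ approximately maximizes
\[
\tilde M_n^*(\bth)=\frac1n\sum_{i=1}^n m_n(\bz_{i,n}^*,\bth)-\hat M_n(\bth)-\frac12(\bth-\hat\bth_n)'\tilde\bH_n(\bth-\hat\bth_n).
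\]

Suppose observation $i$ is drawn $W_i$ times. Since $\sum_i(W_i-1)=0$,
\begin{equation}\label{eq:key}
\tilde M_n^*(\bth)=\frac1n\sum_{i=1}^n (W_i-1)\{m_n(\bz_i,\bth)-M_n(\bth)\}-\frac12(\bth-\hat\bth_n)'\tilde\bH_n(\bth-\hat\bth_n).
\end{equation}
The first term is $\hat M_n-M_n$ with the weights $1$ replaced by $W_i-1$. Now resample twice. The constant weight vector and the two bootstrap weight vectors, each divided by $\sqrt n$, are asymptotically orthonormal. After localization at $\bth_0$, the three weighted sums should therefore converge to independent copies $\cG^0,\cG^1,\cG^2$ of one Gaussian process. With $\cQ_0(\bs)=-\bs'\bH_0\bs/2$, the three localized maximizers should converge to
\begin{equation}\label{eq:limit}
\bs^0\in\argmax_{\bs\in\R^d}\{\cG^0(\bs)+\cQ_0(\bs)\},\qquad
\bs^b\in\argmax_{\bs\in\R^d}\{\cG^b(\bs)+\cQ_0(\bs-\bs^0)\},\quad b=1,2.
\end{equation}
The processes have stationary increments, so moving the origin of $\cG^b$ to the independent point $\bs^0$ does not change its law. Thus $\bs^0$, $\bs^1-\bs^0$, and $\bs^2-\bs^0$ are independent and identically distributed. Finally, two bootstrap draws can be asymptotically independent only if their common conditional law is asymptotically non-random. This gives bootstrap consistency.

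\section{Main Result}\label{sec:main}

A \emph{capacity bound} for a class $\cF$ of functions with envelope $F$ is a non-increasing function $N:(0,1]\to[1,\infty)$ with $\int_0^1\sqrt{\log N(x)}\,dx<\infty$ such that, for every finitely supported measure $\mu$ and every $x\in(0,1]$, at most $N(x)$ closed $L_2(\mu)$-balls of radius $x\|F\|_{L_2(\mu)}$ cover $\cF$. A family of classes is \emph{uniformly manageable} if its members share a capacity bound \citep{Pollard,KP}. As in that literature, estimators and suprema are taken to be measurable.

Write $\bTh_0^\delta=\{\bth\in\bTh:\|\bth-\bth_0\|\le\delta\}$, and let $\bar m_n$ and $\bar d_n^\delta$ be the pointwise suprema of the absolute values of the functions in
\[
\mathcal M_n=\{m_n(\cdot,\bth):\bth\in\bTh\}\qquad\text{and}\qquad
\mathcal D_n^\delta=\{m_n(\cdot,\bth)-m_n(\cdot,\bth_0):\bth\in\bTh_0^\delta\}.
\]

\begin{description}
\item[Condition CRA$'$] There are $q_n>0$ such that $r_n=\sqrt[3]{nq_n}\to\infty$ and:

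(i) The classes $\mathcal M_n$, with envelopes $\bar m_n$, are uniformly manageable, and $q_n\E[\bar m_n(\bz)^2]=O(1)$. Moreover, $M_n\to M_0$ uniformly on $\bTh$, and $\sup_{\bTh\setminus\bTh_0^\delta}M_0<M_0(\bth_0)$ for each $\delta>0$.

(ii) On some ball around $\bth_0$ contained in $\bTh$, $M_0$ and $M_n$ are twice continuously differentiable and $\nabla^2M_n\to\nabla^2M_0$ uniformly. Moreover, $r_n\nabla M_n(\bth_0)\to\mathbf 0$ and $\bH_0$ is positive definite.

(iii) For some $\delta>0$, the classes $\mathcal D_n^{\delta'}$ ($n\ge1$, $0<\delta'\le\delta$), with envelopes $\bar d_n^{\delta'}$, are uniformly manageable, and $q_n\sup_{0<\delta'\le\delta}\E[\bar d_n^{\delta'}(\bz)^2]/\delta'=O(1)$.

(iv) There is a kernel $\cC_0$ such that, for $\delta_n=1/r_n$ and all $\bs,\bt\in\R^d$,
\[
\frac{q_n}{\delta_n}\E\big[\{m_n(\bz,\bth+\delta_n\bs)-m_n(\bz,\bth)\}\{m_n(\bz,\bth+\delta_n\bt)-m_n(\bz,\bth)\}\big]\to\cC_0(\bs,\bt)
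\]
uniformly in $\bth\in\bTh_0^{\delta_n}$.

(v) Whenever $0<\delta_n=O(1/r_n)$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{0<\delta\le\delta_n}\frac{q_n}{\delta}\E\big[\bar d_n^\delta(\bz)^2\,\I\{q_n\bar d_n^\delta(\bz)>L\}\big]=0,
\]
and $\E|m_n(\bz,\bth_1)-m_n(\bz,\bth_2)|/\|\bth_1-\bth_2\|=O(1)$ uniformly over distinct $\bth_1,\bth_2\in\bTh_0^{\delta_n}$.
\end{description}

Parts (i), (ii), (iii), and (v) are those of CJN's Condition CRA. Their part (iv) asks for more. It imposes the displayed limit for every $\delta_n=O(1/r_n)$, together with the moment bound $q_n^3r_n^{-1}\E[\bar d_n^{\delta_n}(\bz)^4]=o(1)$ and the inequality $\cC_0(\bs,\bs)+\cC_0(\bt,\bt)>2\cC_0(\bs,\bt)$ for $\bs\ne\bt$. The following result therefore contains their Theorem 1. In it, $\rightsquigarrow$ is weak convergence, and $\rightsquigarrow_\PP$ means that the bounded Lipschitz distance between the conditional law given the data and the limit law tends to zero in probability.

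\begin{theorem}\label{thm}
Let Condition CRA$'$ hold, let $\tilde\bH_n\to_\PP\bH_0$, and let
\[
\hat M_n(\hat\bth_n)\ge\sup_{\bTh}\hat M_n-o_\PP(r_n^{-2}),\qquad
\tilde M_n^*(\tilde\bth_n^*)\ge\sup_{\bTh}\tilde M_n^*-o_\PP(r_n^{-2}).
\]
Then there is a zero-mean Gaussian process $\cG_0$ with continuous paths and covariance kernel $\cC_0$, the process $\cG_0+\cQ_0$ has a unique maximizer almost surely, and
\begin{align}
r_n(\hat\bth_n-\bth_0)&\rightsquigarrow\argmax_{\bs\in\R^d}\{\cG_0(\bs)+\cQ_0(\bs)\},\label{eq:main}\\
r_n(\tilde\bth_n^*-\hat\bth_n)&\rightsquigarrow_\PP\argmax_{\bs\in\R^d}\{\cG_0(\bs)+\cQ_0(\bs)\}.\label{eq:boot}
\end{align}
\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{Criteria with Two Moments}

Let $m_n=m_0$ satisfy CJN's Condition CRA with $q_n=1$, as in their maximum score example. Attach to each observation an independent sampling weight $v\ge0$ with $\E[v]=1$ and $\E[v^2]<\infty=\E[v^4]$. The criterion $v\,m_0(\bz,\bth)$ violates CJN's moment bound but satisfies Condition CRA$'$. Indeed, $M_0$ and the capacity bounds are unchanged (absorb $v^2$ into $\mu$), second moments are multiplied by $\E[v^2]$, and in part (v) the inequality $v\bar d_n^\delta>L$ forces $v>\sqrt L$ or $\bar d_n^\delta>\sqrt L$.

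\subsection{Exchangeable Weights}

Use (\ref{eq:key}) to define $\tilde M_n^*$ for any exchangeable $W_1,\dots,W_n$ that are independent of the data and sum to $n$. Suppose $W_1^2$ is uniformly integrable in $n$ and $n^{-1}\sum_i(W_i-1)^2\to_\PP1$, as for the Bayesian bootstrap. For two independent draws $W$ and $\tilde W$, the average $n^{-1}\sum_i(W_i-1)(\tilde W_i-1)$ has second moment $\{\E[(W_1-1)^2]\}^2/(n-1)\to0$. Hence (\ref{eq:weights}) below holds. The proof uses nothing further about the weights, so Theorem \ref{thm} extends to these schemes.

\section{Conclusion}\label{sec:concl}

Given the resampling counts, the reshaped bootstrap criterion is a weighted empirical process plus a quadratic. Its validity can therefore be proved together with the limit theorem for the estimator itself, under the same moment conditions. The argument relies on the observations being independent, and we make no claim about dependent data.

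\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We begin with two general lemmas. We then put the estimator and two bootstrap draws in a common form, prove that they are tight, and identify their joint limit. Throughout, $n$ is large, $Pf=\E[f(\bz)]$, and VW stands for \citet{VW}.

\begin{lemma}\label{lem:max}
Let $\cF$ have envelope $F$ and capacity bound $N$, with $PF^2<\infty$. Let $(a_1,\dots,a_n)$ be independent of the data, with identically distributed, square integrable entries. Put $\sigma^2=\sup_{f\in\cF}\sum_ia_i^2f(\bz_i)^2$. Then, for $0<u\le1$,
\[
\E\sup_{f\in\cF}\Big|\sum_{i=1}^na_i\{f(\bz_i)-Pf\}\Big|\le J(u)\Big\{\sqrt{\E[a_1^2]\,nPF^2}+u^{-1}\sqrt{\E[\sigma^2]}\Big\},
\]
where $J(u)$ is a universal multiple of $\int_0^u\sqrt{\log 2N(x)}\,dx$. In particular, the left side is at most $2J(1)\sqrt{\E[a_1^2]\,nPF^2}$.
\end{lemma}

\begin{proof}
Let $A=\{(a_if(\bz_i))_{i\le n}:f\in\cF\}\subseteq\R^n$ and $\Lambda^2=\sum_ia_i^2F(\bz_i)^2\ge\sigma^2$. Given the $a_i$, the summands are independent. Symmetrization (VW, Lemma 2.3.6) therefore bounds the left side by $2\E\sup_{v\in A}|\sum_i\varepsilon_iv_i|$, where the $\varepsilon_i$ are independent random signs. By Dudley's inequality (VW, Corollary 2.2.8), the expectation over the signs is at most a universal multiple of $\int_0^\sigma\sqrt{\log 2N_A(x)}\,dx$, where $N_A(x)$ is the number of Euclidean balls of radius $x$ needed to cover $A$. Letting $\mu$ put mass $a_i^2$ at $\bz_i$ shows that $N_A(x\Lambda)\le N(x)$. So the left side is at most $\E[\Lambda J(\sigma/\Lambda)]$. Since $J$ is increasing and concave, $\Lambda J(\sigma/\Lambda)\le J(u)(\Lambda+\sigma/u)$. Now apply Jensen's inequality.
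\end{proof}

For $g\in C(\R^d)$, write $\Delta_\bh g=g(\bh+\cdot)-g(\bh)$. Let $\cS(g)$ be the maximizer of $g+\cQ_0$ if there is exactly one, and $\mathbf 0$ otherwise. The map $\cS$ and the set of functions with several maximizers are Borel, because a continuous function has a maximizer in a compact set exactly when its maximum there equals its supremum.

\begin{lemma}\label{lem:unique}
Let $\cG$ be a continuous process on $\R^d$ such that $\Delta_\bh\cG$ has the law of $\cG$ for every $\bh$. If $\cG+\cQ_0$ is almost surely bounded above, then almost surely it has at most one maximizer.
\end{lemma}

\begin{proof}
Let $X_\bh(\bs)=\cG(\bs)+\cQ_0(\bs)+\bh'\bH_0\bs$ and $V(\bh)=\sup_\bs X_\bh(\bs)$. The process $\Delta_\bh X_\bh=\Delta_\bh\cG+\cQ_0$ has the law of $\cG+\cQ_0$. Hence each $V(\bh)$ is almost surely finite, and the probability $p$ that $X_\bh$ has several maximizers does not depend on $\bh$. Almost surely, the convex function $V$ is finite on $\mathbb Z^d$, hence on $\R^d$, and so is differentiable almost everywhere \citep[Theorem 25.5]{Rock}. If $\bs$ maximizes $X_\bh$, then $\bH_0\bs$ is a subgradient of $V$ at $\bh$, so there is at most one such $\bs$ when $V$ is differentiable at $\bh$. Fubini's theorem gives $p=0$.
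\end{proof}

\medskip\noindent\textit{A common representation.}
Draw two bootstrap samples, $b=1,2$, using indices $U_1^b,\dots,U_n^b$ that are uniform on $\{1,\dots,n\}$ and independent of each other and of the data. Let $\tilde\bth_n^{*b}$ be the resulting conditionally independent copies of $\tilde\bth_n^*$, let $W_i^b=\#\{j:U_j^b=i\}$, and put
\[
\bw_i=(w_i^0,w_i^1,w_i^2)'=(1,\,W_i^1-1,\,W_i^2-1)'.
\]
The $\bw_i$ are identically distributed, and
\begin{equation}\label{eq:weights}
\|\bw_1\|^2\text{ is uniformly integrable in }n,\qquad \frac1n\sum_{i=1}^n\bw_i\bw_i'\to_\PP\mathbf I_3.
\end{equation}
The first claim follows from $\E[\exp(W_1^b)]\le\exp(e-1)$. In the second, the first row of the matrix is exactly $(1,0,0)$. For $b,\beta\in\{1,2\}$, the $(b,\beta)$ entry is $n^{-1}\sum_{j,k}\I\{U_j^b=U_k^\beta\}-1$. It has mean $(1-1/n)\I\{b=\beta\}$ and variance at most $2/n$, because ties in two different pairs of draws are independent events of probability $1/n$.

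For $\bs\in S_n=r_n(\bTh-\bth_0)$, define
\[
f_\bs=\frac{q_n}{r_n}\{m_n(\cdot,\bth_0+\bs/r_n)-m_n(\cdot,\bth_0)\},\qquad
\bG_n(\bs)=\sum_{i=1}^n\bw_i\{f_\bs(\bz_i)-Pf_\bs\},
\]
and set $\bG_n=\mathbf 0$ off $S_n$. Denote the coordinates of $\bG_n$ by $G_n^0,G_n^1,G_n^2$, and let
\begin{align*}
\bs_n^0&=r_n(\hat\bth_n-\bth_0),& Q_n^0(\bs)&=nPf_\bs=r_n^2\{M_n(\bth_0+\bs/r_n)-M_n(\bth_0)\},\\
\bs_n^b&=r_n(\tilde\bth_n^{*b}-\bth_0),& Q_n^b(\bs)&=-\tfrac12(\bs-\bs_n^0)'\tilde\bH_n(\bs-\bs_n^0),\qquad b=1,2.
\end{align*}
By (\ref{eq:key}) and $q_n/r_n=r_n^2/n$, each criterion, evaluated at $\bth_0+\bs/r_n$ and multiplied by $r_n^2$, equals $G_n^b(\bs)+Q_n^b(\bs)$ up to a term free of $\bs$. Therefore
\begin{equation}\label{eq:approx}
G_n^b(\bs_n^b)+Q_n^b(\bs_n^b)\ge\sup_{\bs\in S_n}\{G_n^b(\bs)+Q_n^b(\bs)\}-o_\PP(1),\qquad b=0,1,2.
\end{equation}

\medskip\noindent\textit{Tightness.}
Fix $\delta>0$ so small that $\bTh_0^\delta$ is a ball, (ii) and (iii) hold on it, and $-\nabla^2M_0\succeq\bH_0/2$ there. Put $\rho_n(\bs)=\min\{\|\bs\|,\delta r_n\}$. For $0<K\le\delta r_n$, the class $\{f_\bs:\|\bs\|\le K\}$ has envelope $F_K=(q_n/r_n)\bar d_n^{K/r_n}$, and (iii) gives $nPF_K^2\le CK$, where $C$ denotes constants free of $n$ and $K$. Similarly, (i) gives $nP(q_n\bar m_n/r_n)^2\le Cr_n$. By Lemma \ref{lem:max},
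\[
\E\sup_{\|\bs\|\le K}|G_n^b(\bs)|\le C\sqrt K,\qquad \E\sup_{\bs\in S_n}|G_n^b(\bs)|\le C\sqrt{r_n}.
\]
Use the first bound on the sets $\{\|\bs\|\le\delta r_n,\ 2^k\le1+\|\bs\|<2^{k+1}\}$ and the second on $\{\|\bs\|>\delta r_n\}$. This shows that
\[
Z_n^b=\sup_{\bs\in S_n}\frac{|G_n^b(\bs)|}{1+\rho_n(\bs)}\qquad\text{satisfies}\qquad
\E[Z_n^b]\le C\sum_{k\ge0}2^{-k/2}+\frac{C\sqrt{r_n}}{\delta r_n}=O(1).
\]

By Taylor's theorem and (ii), $Q_n^0\to\cQ_0$ uniformly on compacta, and $Q_n^0(\bs)\le o(1)\|\bs\|-\bs'\bH_0\bs/8$ for $\|\bs\|\le\delta r_n$. On the rest of $S_n$, (i) bounds $Q_n^0/r_n^2$ above by a negative constant. So $Q_n^0\le1-c\rho_n^2$ on $S_n$ for all small $c>0$. Comparing $\bs_n^b$ with $\bs=\mathbf 0$ in (\ref{eq:approx}) now gives, for $b=0$,
\begin{equation}\label{eq:quad}
c\,\rho_n(\bs_n^b)^2\le Z_n^b\{1+\rho_n(\bs_n^b)\}+O_\PP(1).
\end{equation}
Hence $\rho_n(\bs_n^0)=O_\PP(1)$, and $\bs_n^0=O_\PP(1)$ because $\delta r_n\to\infty$. For $b=1,2$, it follows that $Q_n^b(\mathbf 0)=O_\PP(1)$. Also, for small $c$ and with probability tending to one,
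\[
Q_n^b(\bs)\le-2c\|\bs-\bs_n^0\|^2\le2c\|\bs_n^0\|^2-c\,\rho_n(\bs)^2\qquad\text{for all }\bs.
\]
So (\ref{eq:quad}) holds again, and $\bs_n^b=O_\PP(1)$.

\medskip\noindent\textit{The Gaussian limit.}
We show that, in the topology of uniform convergence on compacta,
\begin{equation}\label{eq:clt}
\bG_n\rightsquigarrow(\cG^0,\cG^1,\cG^2)',
\end{equation}
where the $\cG^b$ are independent copies of a continuous zero-mean Gaussian process $\cG_0$ with kernel $\cC_0$. Both the convergence and the continuity follow from finite-dimensional convergence and stochastic equicontinuity on each ball (VW, Theorems 1.5.4, 1.5.7, and 1.6.1, and Addendum 1.5.8).

Part (iv) says that, for $\|\bh\|\le1$ and all $\bs,\bt$,
\begin{equation}\label{eq:cov}
nP[(f_{\bh+\bs}-f_\bh)(f_{\bh+\bt}-f_\bh)]\to\cC_0(\bs,\bt).
\end{equation}
Fix $K$, on which $C$ may now depend, and write $F=F_K$. Part (v), with $\delta_n=K/r_n$, says that
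\begin{equation}\label{eq:v}
\lim_{L\to\infty}\limsup_{n\to\infty}nP[F^2\I\{F>L/r_n\}]=0,\qquad nP|f_\bs-f_\bt|\le Cr_n\|\bs-\bt\|
\end{equation}
for $\|\bs\|,\|\bt\|\le K$. Put $\xi_i=\|\bw_i\|F(\bz_i)$ and $\lambda_n(L)=n\E[\xi_1^2\I\{\xi_1>L/r_n\}]$. If $\xi_1>L/r_n$, then $\|\bw_1\|>\sqrt L$ or $F(\bz_1)>\sqrt L/r_n$. Since $\bw_1$ and $\bz_1$ are independent and $nPF^2\le C$, (\ref{eq:weights}) and (\ref{eq:v}) give
\begin{equation}\label{eq:lind}
\lim_{L\to\infty}\limsup_{n\to\infty}\lambda_n(L)=0.
\end{equation}

Condition on the weights. The values of $\bG_n$ at $k$ points of the ball then form a sum $\sum_i(Y_i-\E[Y_i\mid\bw_i])$ of independent vectors with $\|Y_i\|\le\sqrt k\,\xi_i$. By (\ref{eq:weights}) and (\ref{eq:cov}) with $\bh=\mathbf 0$, the conditional covariance of $\bG_n(\bs)$ and $\bG_n(\bt)$ is
\[
\Big(\frac1n\sum_{i=1}^n\bw_i\bw_i'\Big)\Big\{nP[f_\bs f_\bt]-\frac1nQ_n^0(\bs)Q_n^0(\bt)\Big\}\to_\PP\cC_0(\bs,\bt)\,\mathbf I_3.
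\]
For $\epsilon>0$, the Lindeberg sum $\sum_i\E[\|Y_i\|^2\I\{\|Y_i\|>\epsilon\}\mid\bw_i]$ has mean at most $k\lambda_n(\epsilon r_n/\sqrt k)$, so it tends to zero in probability by (\ref{eq:lind}). Every subsequence has a further one along which these limits hold almost surely, for all rational $\epsilon$. Along it, the Lindeberg--Feller theorem \citep[Proposition 2.27]{vdV} gives conditional convergence to the required normal law, and dominated convergence removes the conditioning.

For equicontinuity, fix $b$, put $a_i=w_i^b$, and let
\[
\cF_\eta=\{f_\bs-f_\bt:\|\bs\|,\|\bt\|\le K,\ \|\bs-\bt\|\le\eta\}.
\]
If $N$ is the capacity bound in (iii), then $N^2$ is one for both $\cF_\eta$ and $\{|g|:g\in\cF_\eta\}$, with envelope $2F$. Lemma \ref{lem:max} for the latter class, with weights $|a_i|$, and (\ref{eq:v}) yield
\[
\E\sup_{g\in\cF_\eta}\sum_{i=1}^n|a_ig(\bz_i)|\le\E|a_1|\sup_{g\in\cF_\eta}nP|g|+C\le C(r_n\eta+1).
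\]
Because $|a_ig(\bz_i)|\le2\xi_i$, splitting according to whether $\xi_i\le L/r_n$ gives
\[
\E\sup_{g\in\cF_\eta}\sum_{i=1}^na_i^2g(\bz_i)^2\le\frac{2L}{r_n}\,C(r_n\eta+1)+4\lambda_n(L).
\]
Let $n\to\infty$, then $\eta\to0$, then $L\to\infty$. By (\ref{eq:lind}), the right side vanishes. Lemma \ref{lem:max} for $\cF_\eta$ therefore gives
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\E\sup_{\|\bs\|,\|\bt\|\le K,\ \|\bs-\bt\|\le\eta}|G_n^b(\bs)-G_n^b(\bt)|\le CJ(u)
\]
for every $u\in(0,1]$. Letting $u\to0$ completes the proof of (\ref{eq:clt}).

By bilinearity and the case $\bh=\mathbf 0$, the left side of (\ref{eq:cov}) also converges to the covariance kernel of $\Delta_\bh\cG_0$. So $\Delta_\bh\cG_0$ has the law of $\cG_0$ when $\|\bh\|\le1$. Since $\Delta_{\bh_1}\Delta_{\bh_2}=\Delta_{\bh_1+\bh_2}$, the same is true for every $\bh\in\R^d$.

\medskip\noindent\textit{Proof of (\ref{eq:main}) and (\ref{eq:boot}).}
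By tightness, (\ref{eq:clt}), and Prohorov's theorem (VW, Theorem 1.3.9 and Lemmas 1.4.3--1.4.4), every subsequence has a further one along which $(\bG_n,\bs_n^0,\bs_n^1,\bs_n^2)$ converges weakly, say to $(\cG^0,\cG^1,\cG^2,\bs^0,\bs^1,\bs^2)$. Uniformly on compacta, $Q_n^0=\cQ_0+o(1)$ and $Q_n^b=\cQ_0(\cdot-\bs_n^0)+o_\PP(1)$ for $b=1,2$. The map $(g,\bs)\mapsto g(\bs)$ is continuous at every pair with $g$ continuous. Hence the comparison in (\ref{eq:approx}) between $\bs_n^b$ and any fixed rational $\bs$ passes to the limit. By path continuity, (\ref{eq:limit}) holds almost surely.

In particular, $\cG^0+\cQ_0$ attains its supremum. By Lemma \ref{lem:unique} its maximizer is unique, so $\bs^0=\cS(\cG^0)$. Given $\cG^0$, the point $\bs^0$ is fixed, and $\Delta_{\bs^0}\cG^1$ and $\Delta_{\bs^0}\cG^2$ are therefore independent copies of $\cG_0$. By (\ref{eq:limit}), $\bs^b-\bs^0$ maximizes $\Delta_{\bs^0}\cG^b+\cQ_0$ and so equals $\cS(\Delta_{\bs^0}\cG^b)$. Thus $\bs^0$, $\bs^1-\bs^0$, and $\bs^2-\bs^0$ are independent, each with the law $\nu$ of $\cS(\cG_0)$. This limit does not depend on the subsequence, so
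\begin{equation}\label{eq:joint}
\big(r_n(\hat\bth_n-\bth_0),\ r_n(\tilde\bth_n^{*1}-\hat\bth_n),\ r_n(\tilde\bth_n^{*2}-\hat\bth_n)\big)\rightsquigarrow\nu\otimes\nu\otimes\nu.
\end{equation}
The first coordinate gives (\ref{eq:main}).

Finally, let $\nu_n$ be the conditional law of $r_n(\tilde\bth_n^*-\hat\bth_n)$ given the data. Let $\phi$ be bounded and continuous, and put $\psi=\phi-\int\phi\,d\nu$. The two draws are conditionally independent, so (\ref{eq:joint}) gives
\[
\E\Big[\Big(\int\phi\,d\nu_n-\int\phi\,d\nu\Big)^2\Big]=\E[\psi(\bs_n^1-\bs_n^0)\,\psi(\bs_n^2-\bs_n^0)]\to\Big(\int\psi\,d\nu\Big)^2=0.
\]
Countably many such $\phi$ determine weak convergence on $\R^d$. Hence every subsequence has a further one along which $\nu_n\to\nu$ weakly, and thus in bounded Lipschitz distance, almost surely. This proves (\ref{eq:boot}).\qed

\end{document}
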